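\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{microtype,amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\title{Gelfond's problem for the sum of proper divisors and Euler's totient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand\phi\varphi
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\eps\varepsilon
\newcommand\cR{\mathcal{R}}
\newcommand\cN{\mathcal{N}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cP{\mathcal{P}}
\newcommand\bS{\mathbf{S}}
\newcommand\bk{\mathbf{k}}
\newcommand\bw{\mathbf{w}}
\newcommand\bv{\mathbf{v}}
\DeclareMathOperator{\dig}{dig}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{abstract}
We study the base $g$ digits of the sum of proper divisors $s(n)=\sigma(n)-n$, of Euler's function $\phi(n)$, and of $\sigma(n)$. For each of these functions, we show that the digit sums of the values at composite $n\le x$ are equidistributed modulo every $m\le(\log x)^{1/2-\eps}$ coprime to $g-1$, with an error term saving any power of $\log x$. In particular, $s(n)$ has an even number of binary ones for asymptotically half of all $n$. We also prove local limit theorems for the digit sum and for the numbers of occurrences of the nonzero digits. It follows that the Erd\H{o}s--Granville--Pomerance--Spiro conjecture holds for every set defined in terms of these digit counts.
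\end{abstract}
\maketitle

\section{Introduction}
Fix a base $g\ge2$, and let $S(N)$ denote the \textsf{sum of the base $g$ digits} of $N$. Write $s(n)=\sigma(n)-n$ for the \textsf{sum of the proper divisors} of $n$. Our subject is the distribution of $S(s(n))$, $S(\phi(n))$, and $S(\sigma(n))$ as $n$ runs up to $x$, first in residue classes and then one value at a time.

Gelfond \cite{gelfond68} proved that $S(n)$ is equidistributed mod $m$ along every arithmetic progression when $\gcd(m,g-1)=1$, and he asked whether the same holds along the primes and along polynomial sequences. Mauduit and Rivat gave affirmative answers for the squares \cite{MR09} and the primes \cite{MR10}; see \cite{spiegelhofer23} for the cubes in base $2$. Drmota, Mauduit, and Rivat \cite{DMR09} went on to count the primes with a prescribed digit sum (see also \cite{MMR19}).

Less is known along the values of the classical arithmetic functions. Pollack and Vandehey \cite{PV15} showed that concatenating the values of $\phi$, or of $\sigma$, produces a normal number. This determines the digit frequencies to first order. As for $s(n)$, it is almost never a palindrome \cite{pollack15} and almost never misses a digit \cite{BCDDT24}. Recently Benli, Dartyge, Dombrowsky, Pollack, and Thompson \cite{BDDPT26} sharpened the latter result and studied the leading and trailing digits of $s(n)$. These theorems do not reach properties that are sensitive to every single digit. For instance, it seems not to have been known whether $s(n)$ has an even number of binary ones half of the time.

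We settle Gelfond's question for a class of functions containing all three of ours. Let $P^{-}(n)$ be the least prime factor of $n$. Suppose that $f$ takes nonnegative integer values, with $f(n)>0$ for $n>1$. Put $\kappa=1$ if $f(1)=0$, and $\kappa=0$ otherwise. We call $f$ \textsf{admissible} if for every positive integer $u$ there is an integer $f^{\flat}(u)$ with
\begin{equation}\label{eq:linear} f(pu)=pf(u)+f^{\flat}(u)\quad\text{for all primes $p\nmid u$}, \end{equation}
and if
\begin{equation}\label{eq:size} f(n)\ll n(\log n)^2/P^{-}(n)^{\kappa}\quad\text{for $n>1$}. \end{equation}
The functions $n$, $\phi(n)$, and $\sigma(n)$ are admissible with $\kappa=0$. The function $s$ is admissible with $\kappa=1$, since $s(pu)=ps(u)+\sigma(u)$ and $s(n)\le\sum_{p\mid n}\sigma(n/p)$. So are the cototient $n-\phi(n)$ and the arithmetic derivative.

\begin{thm}\label{thm:gelfond} Let $f$ be admissible, and fix $\eps,A>0$. The number of composite $n\le x$ with $S(f(n))\equiv a\pmod{m}$ is
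\[ \frac{x-\pi(x)}{m}+O\left(\frac{x}{(\log x)^A}\right), \]
uniformly in $a$ and in $m\le(\log x)^{1/2-\eps}$ coprime to $g-1$.
\end{thm}

An error term of this quality requires omitting the primes, at which $s$ is identically $1$. The condition $\gcd(m,g-1)=1$ is needed for $\phi$ and $\sigma$, whose values are almost always multiples of $g-1$. The exponent $1/2$ cannot be increased, as our second theorem shows. Put
\[ L=\frac{\log x}{\log g},\qquad \mu_g=\frac{g-1}{2},\qquad v_g=\frac{g^2-1}{12}, \]
and let $N_f(x;k)$ be the number of $n\le x$ with $f(n)\equiv k\pmod{g-1}$.

\begin{thm}\label{thm:local} Let $f$ be admissible, and fix $\eps>0$. Uniformly in the integer $k$, the number of $n\le x$ with $S(f(n))=k$ is
\[ \frac{(g-1)N_f(x;k)}{\sqrt{2\pi v_gL}}\exp\left(-\frac{(k-\mu_gL)^2}{2v_gL}\right)+O\left(\frac{x}{(\log x)^{1-\eps}}\right). \]
\end{thm}

Taking $f=s$ and $k=1$, so that every prime is counted, we see that the error term is best possible apart from the $\eps$. One can also prescribe how often each nonzero digit appears.

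\begin{thm}\label{thm:counts} Let $f$ be admissible, fix $\eps>0$, and put $M=\lfloor L\rfloor$. Given nonnegative integers $k_1,\dots,k_{g-1}$, set $k_0=M-(k_1+\dots+k_{g-1})$ and $k=\sum_a ak_a$. The number of composite $n\le x$ for which each nonzero digit $a$ occurs exactly $k_a$ times in $f(n)$ is
\[ (g-1)N_f(x;k)\,\frac{M!}{g^M\,k_0!\,k_1!\cdots k_{g-1}!}+O\left(\frac{x}{(\log x)^{g/2-\eps}}\right), \]
uniformly in the $k_a$. (The main term is read as $0$ if $k_0<0$.)
\end{thm}

The multinomial factor has order $(\log x)^{-(g-1)/2}$ when every $k_a=M/g+O(\sqrt M)$. Also, $g-1$ divides $\sigma(n)$ for almost all $n$ (see \cite[Lemma 2.1]{pollack14}), so that $(g-1)N_s(x;k)\sim x$ for every $k$. This leads to the following comparison.

\begin{cor}\label{cor:egps} Let $\mathcal{A}$ be a set of nonnegative integers, membership in which depends only on the number of occurrences of each nonzero digit. Then, uniformly in $\mathcal{A}$,
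\[ \#\{n\le x: s(n)\in\mathcal{A}\}=\#\{n\le x: n\in\mathcal{A}\}+o(x). \]
\end{cor}

Thus $S(s(n))$ is equidistributed modulo every fixed $m$, whether or not $m$ is coprime to $g-1$. Erd\H{o}s, Granville, Pomerance, and Spiro \cite{EGPS90} conjectured that $s^{-1}(\mathcal{A})$ has density $0$ whenever $\mathcal{A}$ does. Their conjecture remains open; Corollary \ref{cor:egps} confirms it for the sets described there.

We begin the proofs by writing $n=rP$, with $P$ the largest prime factor of $n$, so that $f(n)$ is a linear function of $P$. This device was applied to $\phi$ and $s$ in residue classes by Lebowitz-Lockard, Pollack, and Singha Roy \cite{LPS}, following Banks, Harman, and Shparlinski \cite{BHS05}. It leaves us with digit sums along progressions whose common difference is a multiple of $f(r)$, and may be an arbitrarily large power of the number of terms. Spiegelhofer \cite{spiegelhofer20} and Toumi \cite{toumi25} treat such progressions on average over the common difference. That is not enough here, since we have no way of keeping the numbers $s(r)$ out of an unspecified sparse exceptional set. (The theorem of Pollack, Pomerance, and Thompson \cite{PPT18} covers sets with at most $x^{1/2+o(1)}$ elements up to $x$.)

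Instead, we carry out Spiegelhofer's method of removing blocks of digits for an individual common difference, under explicit Diophantine conditions. We then show that the values of $f$ almost always satisfy these conditions, by applying \eqref{eq:linear} to each large prime factor of $r$ in turn. For the local laws we need in addition the method of moments of Bassily and K\'atai \cite{BK95}, with a growing number of moments as in \cite{DMR09}.

\subsection*{Notation and conventions} Throughout, $p$ and $P$ denote primes, and $P^{+}(n)$ is the largest prime factor of $n$. The \textsf{$w$-smooth part} of $n$ is its largest divisor free of primes exceeding $w$. As usual, $\omega(n)$ and $\tau(n)$ count prime divisors and divisors, $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to the nearest integer. The symbol $\E$ denotes an average, and $\dig_j(N)$ is the coefficient of $g^j$ in the expansion of $N$. We always suppose that $x$ is large. Implied constants may depend on $f$, $g$, $\eps$, and $A$.

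\section{Preparation}
The five lemmas below are standard in substance. We give short proofs of those for which we lack a reference in the form required.

\begin{lem}\label{lem:smooth} Suppose $2\le h\le w^{1/4}$ and $w'\ge1$. The number of $n\le x$ whose $w$-smooth part exceeds $w'$ is $\ll xe^{O(h)}h^{-\log w'/\log w}\log w$.
\end{lem}
\begin{proof} Put $\delta=\log h/\log w\le1/4$. By Rankin's method, the count is at most $x(w')^{-\delta}\prod_{p\le w}(1-p^{\delta-1})^{-1}$. By convexity, $p^{\delta}\le1+h\log p/\log w$ for $p\le w$. Now apply Mertens' estimates.
\end{proof}

Our next lemma is Vinogradov's estimate \cite[Chapter 25]{davenport00}, combined with Dirichlet's approximation theorem and partial summation.

\begin{lem}\label{lem:vino} Let $2\le Q\le X$, and suppose that $\|q\beta\|>Q/X$ for all positive integers $q\le Q$. For every interval $I\subset[1,X]$,
\[ \sum_{P\in I}e(\beta P)\ll X(Q^{-1/2}+X^{-1/5})(\log X)^4. \]
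\end{lem}

For more general sums over primes we use Vaughan's identity, arranged so that only one kind of sum has to be estimated.

\begin{lem}\label{lem:vaughan} Let $G\colon\Z\to\mathbb{C}$ satisfy $|G|\le1$, and set
\[ \Delta(b,b';T)=\frac1T\sup_{a,a',H}\bigg|\sum_{t\in H}G(bt+a)\overline{G(b't+a')}\bigg|, \]
where $a,a'$ run over $\Z$ and $H$ runs over intervals of at most $T$ integers. For large $X$ and every interval $I\subset[1,X]$,
\[ \sum_{P\in I}G(P)\ll X^{1/2}+X(\log X)^{O(1)}\max_{B,T}\bigg(\frac1{B^2}\sum_{B\le b,b'<4B}\Delta(b,b';T)\bigg)^{1/4}. \]
The maximum is over powers of two $B,T\in[X^{1/7},X]$.
\end{lem}
\begin{proof} Apply partial summation and Vaughan's identity \cite[Chapter 24]{davenport00}, with both parameters equal to $X^{1/3}$. Up to $O(X^{1/2})$, our sum is bounded by $(\log X)^{O(1)}$ times a sum of one of the shapes
\[ \Sigma_1=\bigg|\sum_{D\le a<2D}\xi_a\sum_{u\in H_a}G(au)\bigg|,\qquad \Sigma_2=\sum_{t\le X/B}\tau(t)\bigg|\sum_{\substack{B\le b<2B\\ bt\in I'}}\xi_bG(bt)\bigg|. \]
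Here $D\le X^{2/3}$ and $\frac12X^{1/3}\le B\le X^{2/3}$ are powers of two, the coefficients $\xi$ are bounded by $1$, and $H_a\subset[1,X/D]$ and $I'$ are intervals.

For $\Sigma_2$, let $T$ be the least power of two with $T\ge X/B$. Cauchy--Schwarz gives $\Sigma_2^2\ll X^2(\log X)^3B^{-2}\sum_{b,b'}\Delta(b,b';T)$. This suffices, since $\Delta\le1$.

For $\Sigma_1$, let $T$ be the least power of two with $T\ge X^{1/7}$, and put $B=DT$. Replace $u$ by $u+vt$ and average over $T\le v<2T$ and $1\le t\le T$. As $2T^2\le X/D$,
\[ \Sigma_1\le\frac1{T^2}\sum_{t\le T}\bigg|\sum_{a,v}\sum_{\substack{|u|\le X/D\\ u+vt\in H_a}}\xi_aG(avt+au)\bigg|. \]
Apply Cauchy--Schwarz in $t$ and put $b=av$. This yields
\[ \Sigma_1^2\ll\frac{X^2}{B^2}\sum_{B\le b,b'<4B}\tau(b)\tau(b')\Delta(b,b';T). \]
A second application of Cauchy--Schwarz removes the divisor functions.
\end{proof}

We finish with two facts about Diophantine approximation. The first is a form of another lemma of Vinogradov (compare \cite[Lemma 3.2]{GT12}), and the second is a quantitative version of Kronecker's theorem.

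\begin{lem}\label{lem:recur} Let $Q\ge1$, $T\ge2Q$, and $0<\eta\le1/(8Q)$. Suppose that $\|t\beta+\beta'\|\le\eta$ for exactly $\gamma T$ values of $t$ in a set of $T$ consecutive integers. If $\gamma>1/Q$, there is a positive integer $q\le2Q$ with
\[ \gamma\le2/q\quad\text{and}\quad\|q\beta\|\le32Q^2\eta/T. \]
\end{lem}
\begin{proof} Two of these $t$ differ by some $q\le2/\gamma$. Then $\xi:=\|q\beta\|\le2\eta$, and we may assume $\xi>0$. As $t$ runs through a residue class mod $q$, the point $t\beta+\beta'$ moves mod $1$ in equal steps of length $\xi$, through a total distance of at most $\xi T/q$. It visits $[-\eta,\eta]$ at most $\xi T/q+2$ times, and each visit accounts for at most $4\eta/\xi$ values of $t$. So $\gamma T\le4\eta T+8q\eta/\xi$. Since $\gamma\ge8\eta$, we get $\xi\le16q\eta/(\gamma T)$.
\end{proof}

\begin{lem}\label{lem:kronecker} Let $1/\delta$ be a sufficiently large integer, and let $0<\eta\le1$. Suppose that $\|j\theta+j'\theta'\|>\eta$ for all integers $j,j'$ with $0<|j|\le\delta^{-3}$ and $|j'|\le\delta^{-3}$. Then for every real $\beta$ there is an integer $h$ with
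\[ |h|\le4\delta^{-3}\eta^{-1},\qquad\|h\theta-\beta\|\le\delta,\qquad\|h\theta'\|\le\delta. \]
\end{lem}
\begin{proof} Put $N=\delta^{-3}$ and $\chi(u)=\cos^{2N}(\pi u)$. This is a trigonometric polynomial of degree $N$. Its coefficients are nonnegative and sum to $1$, and its constant term is at least $1/(2N+1)$. Let $h=h_1-h_2$, where $h_1,h_2$ run independently over $1,\dots,R$, with $R=\lceil(2N+1)/\eta\rceil$. Then $0\le\E e(h\xi)\le(2R\|\xi\|)^{-2}$ for all $\xi$. On expanding both factors below, the terms with $j=0$ are nonnegative, and so
\[ \E\,\chi(h\theta-\beta)\chi(h\theta')\ge(2N+1)^{-2}-(2R\eta)^{-2}>e^{-4/\delta}. \]
But $0\le\chi\le1$ everywhere, and $\chi(u)\le e^{-4/\delta}$ when $\|u\|>\delta$.
\end{proof}

\section{Digit sums in residue classes: Proof of Theorem \ref{thm:gelfond}}

From now on $f$ is admissible and $0<\eps<1/100$ is fixed. We set
\begin{gather*} U=\frac{\log L}{\sqrt{\log\log L}},\qquad y=x^{1/U},\qquad z=x^{1/1000},\\ Y=\exp(L^{4\eps}),\qquad Z=\exp(L^{5\eps}). \end{gather*}
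The point of this choice of $U$ is that $U=o(\log L)$, while $U\log U/\log L\to\infty$.

Let $\cR$ be the set of integers $r$ with $1<r\le x/\max\{y,P^{+}(r)\}$ such that
\begin{enumerate}
\item[(i)] $\omega(r)\le(\log L)^2$,
\item[(ii)] $r$ is not divisible by the square of a prime exceeding $Y$,
\item[(iii)] the $y$-smooth part of $r$ is at most $z$, and the $Y$-smooth part is at most $Z$.
\end{enumerate}
For $r\in\cR$, put $I_r=(\max\{y,P^{+}(r)\},x/r]$, and note that $P^{-}(r)\le\sqrt x$. We call $n$ \textsf{regular} if $n=rP$ with $r\in\cR$ and $P\in I_r$. Such a representation is unique.

\begin{lem}\label{lem:regular} For each fixed $A$, all but $O(x/L^A)$ composite $n\le x$ are regular.
\end{lem}
\begin{proof} A composite $n\in(z,x]$ is regular as soon as (i)--(iii) hold with $n$ in place of $r$. Since $\sum_{n\le x}2^{\omega(n)}\ll xL$, condition (i) fails for $O(xL2^{-(\log L)^2})$ values of $n$. Condition (ii) fails for $O(x/Y)$ values. For (iii), apply Lemma \ref{lem:smooth} with $(w,w',h)=(y,z,U)$ and with $(w,w',h)=(Y,Z,2)$.
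\end{proof}

A \textsf{weight} is a function $c\colon\{0,\dots,g-1\}\to\R$ with $c(0)=0$. We put
\[ S_c(N)=\sum_{j\ge0}c(\dig_j(N)),\qquad \delta(c)=\min_{j\in\Z}\ \max_{0\le a<g}\left\|c(a)-\frac{aj}{g-1}\right\|. \]
If $\delta(c)=0$, then $e(S_c(N))$ is an additive character mod $g-1$. Our main estimate, whose proof occupies \S\ref{sec:blocks}, gives cancellation once $c$ is slightly removed from these weights.

\begin{prop}\label{prop:minor} Uniformly for weights $c$ with $\delta(c)\ge L^{-1/2+\eps}$,
\[ \sum_{r\in\cR}\bigg|\sum_{P\in I_r}e(S_c(f(rP)))\bigg|\ll x\exp(-L^{\eps}). \]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:gelfond}] As $\eps$ is arbitrary, we may suppose $m\le(\log x)^{1/2-2\eps}$. For $0<h<m$, the weight $c(a)=ah/m$ has $\delta(c)\ge1/(m(g-1))$, because $m\nmid h(g-1)$. By Proposition \ref{prop:minor} and Lemma \ref{lem:regular}, the sum of $e(hS(f(n))/m)$ over composite $n\le x$ is $O(x/L^A)$. The theorem follows by orthogonality.
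\end{proof}

\section{Prescribed digit sums and digit counts: Proofs of Theorems \ref{thm:local} and \ref{thm:counts}}

When $\kappa=1$, the number of digits of $f(n)$ depends on $P^{-}(n)$. Accordingly, we sort the regular $n=rP$ by the value of
\[ \lambda(n):=\left\lfloor\kappa\frac{\log P^{-}(n)}{\log g}\right\rfloor. \]
Note that $\lambda(n)=\lambda(r)\le L/2$. For $1\le\lambda\le L/2$, the sieve shows that $O(x/\lambda)$ integers $n\le x$ have $P^{-}(n)\ge g^{\lambda}$. Hence
\begin{equation}\label{eq:lambda} \sum_{n\text{ regular}}\lambda(n)\ll x\log L. \end{equation}
The following estimate for linear phases will be established in \S\ref{sec:bohr}.

\begin{prop}\label{prop:linear} Let $0\le\lambda\le L/2$, and let $\theta$ be a rational number whose denominator, in lowest terms, lies in $(Z^3,xg^{-\lambda}Z^{-3}]$. Then
\[ \sum_{\substack{r\in\cR\\ \lambda(r)=\lambda}}\bigg|\sum_{P\in I_r}e(\theta f(rP))\bigg|\ll xY^{-1/13}. \]
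\end{prop}

We treat the two theorems together. For Theorem \ref{thm:local}, let $d=1$ and $\bw(a)=a$. For Theorem \ref{thm:counts}, let $d=g-1$, let $\bw(0)=0$, and let $\bw(1),\dots,\bw(g-1)$ be the standard basis of $\Z^d$. In both cases put
\[ \bS(N)=\sum_j\bw(\dig_j(N)),\qquad \psi(\beta)=\frac1g\sum_{a=0}^{g-1}e(\beta\cdot\bw(a))\quad(\beta\in\R^d). \]
With $\bv=(1,2,\dots,d)$, we have $\bv\cdot\bS(N)=S(N)\equiv N\pmod{g-1}$. We write $|\beta|$ for the sup norm, and we set $\beta_0=L^{-1/2+\eps}$ and $M=\lfloor L\rfloor$.

\begin{lem}\label{lem:moments} Let $\cN$ be the set of regular $n$ for which $\lambda(n)=\lambda$ and $f(n)$ lies in a given class mod $g-1$. Uniformly for $0\le\lambda\le L/2$ and $|\beta|\le\beta_0$,
\[ \sum_{n\in\cN}e(\beta\cdot\bS(f(n)))=\#\cN\cdot\left(\psi(\beta)^M+O(\beta_0(\lambda+L^{6\eps}))\right)+O(x/L^g). \]
\end{lem}
\begin{proof} Let $\cJ$ be the set of integers in $[L^{6\eps},L-\lambda-L^{6\eps}]$, and let $D=2\lceil L^{3\eps}\rceil$. We first show that any $D$ digits of $f(n)$ with positions in $\cJ$ are nearly independent.

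Let $b$ be a function on the digits with $|b|\le1$. The function $N\mapsto b(\dig_j(N))$ has period $g^{j+1}$, and its $h$th Fourier coefficient is
\[ \frac1{g^{j+1}}\sum_{0\le a<g}b(a)e(-ha/g)\sum_{0\le u<g^j}e(-hu/g^{j+1}). \]
This is $\E b$ when $h\equiv0\pmod{g^{j+1}}$, and it vanishes for the other multiples $h$ of $g$. For $j\le L$, the absolute values of the coefficients sum to $O(L)$.

Now take $l\le D$ distinct positions $j_1,\dots,j_l\in\cJ$ and functions $b_1,\dots,b_l$ of this kind. Expand each $b_i(\dig_{j_i}(f(n)))$, and detect the class of $f(n)$ mod $g-1$ with additive characters. Apart from the product of the constant terms, we meet only frequencies
\[ \theta=\frac{a}{g-1}+\frac{h}{g^{j+1}},\qquad\text{with $j\in\cJ$ and $g\nmid h$}. \]
Here $j$ is the largest position at which a nonconstant term was chosen. The denominator of $\theta$ lies between $2^j$ and $g^{j+2}$, so Proposition \ref{prop:linear} applies. Therefore
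\begin{equation}\label{eq:indep} \sum_{n\in\cN}\prod_{i=1}^{l}b_i(\dig_{j_i}(f(n)))=\#\cN\prod_{i=1}^{l}\E b_i+O(xL^{O(D)}Y^{-1/13}). \end{equation}

Let $b(a)$ be $\beta\cdot\bw(a)$ minus its mean over $a$, so that $b(a)\ll\beta_0$. Put $V(n)=\sum_{j\in\cJ}b(\dig_j(f(n)))$, and let $V^{*}$ be the same sum formed with independent, uniformly distributed digits. Since $L^{O(D)}=Y^{o(1)}$, expanding the powers and using \eqref{eq:indep} gives
\[ \sum_{n\in\cN}V(n)^l=\#\cN\cdot\E(V^{*})^l+O(xY^{-1/14})\qquad(0\le l\le D). \]
By Hoeffding's inequality, $\E(V^{*})^D\le O(\beta_0^2LD)^{D/2}$, whence
\[ \frac{(2\pi)^D}{D!}\E(V^{*})^D\le O(L^{-\eps})^{D/2}\ll L^{-g}. \]
As $D$ is even, $e(t)$ differs from its Taylor polynomial of degree $D-1$ by at most $(2\pi t)^D/D!$. We conclude that $\sum_{n\in\cN}e(V(n))=\#\cN\cdot\E e(V^{*})+O(x/L^g)$. In other words,
\[ \sum_{n\in\cN}e\bigg(\sum_{j\in\cJ}\beta\cdot\bw(\dig_j(f(n)))\bigg)=\#\cN\cdot\psi(\beta)^{\#\cJ}+O(x/L^g). \]

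By \eqref{eq:size}, each $n\in\cN$ has $f(n)\ll xg^{-\lambda}L^2$. So $f(n)$ has $O(L^{6\eps})$ nonzero digits outside $\cJ$, and restoring them changes each term by $O(\beta_0L^{6\eps})$. Finally, $|\psi(\beta)|\le1$, $\psi(\beta)=1+O(\beta_0)$, and $\#\cJ=M+O(\lambda+L^{6\eps})$. Thus the exponent $\#\cJ$ may be replaced by $M$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:local} and \ref{thm:counts}] For $\bk\in\Z^d$, let
\[ \Pi(\bk)=\int_{|\beta|\le1/2}\psi(\beta)^Me(-\beta\cdot\bk)\,\mathrm{d}\beta. \]
This is the proportion of $0\le N<g^M$ with $\bS(N)=\bk$. The values of $\bw$ include $0$ and the standard basis vectors, so $1-|\psi(\beta)|\gg|\beta|^2$ in the range of integration. Hence $\Pi(\bk)\ll L^{-d/2}$, and the range $|\beta|>\beta_0$ contributes $O(L^{-g})$.

The number of regular $n$ with $\lambda(n)=\lambda$ and $\bS(f(n))=\bk$ is
\[ \int_{(\R/\Z)^d}\sum_{\substack{n\text{ regular}\\ \lambda(n)=\lambda}}e(\alpha\cdot(\bS(f(n))-\bk))\,\mathrm{d}\alpha. \]
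Consider the $g-1$ disjoint boxes of radius $\beta_0$ centered at the points $j\bv/(g-1)$. If $\alpha$ lies in none of them, the weight $c(a)=\alpha\cdot\bw(a)$ has $\delta(c)\ge\beta_0$. By Proposition \ref{prop:minor}, these $\alpha$ contribute $O(x\exp(-L^{\eps}))$. On the boxes, write $\alpha=j\bv/(g-1)+\beta$. The sum over $j$ gives $g-1$ times the indicator of the condition $f(n)\equiv\bv\cdot\bk\pmod{g-1}$. Let $\cN_\lambda$ be the set of our $n$ satisfying this condition. By Lemma \ref{lem:moments}, the count is
\[ (g-1)\#\cN_\lambda\cdot\left(\Pi(\bk)+O(\beta_0^{d+1}(\lambda+L^{6\eps}))\right)+O(x/L^g). \]

We now sum over $\lambda$, using \eqref{eq:lambda} and Lemma \ref{lem:regular}. Since $\sum_\lambda\#\cN_\lambda=N_f(x;\bv\cdot\bk)+O(x/L)$, the number of composite $n\le x$ with $\bS(f(n))=\bk$ is
\[ (g-1)N_f(x;\bv\cdot\bk)\Pi(\bk)+O(xL^{-(d+1)/2+(d+7)\eps}). \]
In the second of our two cases, $\Pi(\bk)$ is a multinomial probability, and we obtain Theorem \ref{thm:counts} after renaming $\eps$. In the first, the classical local limit theorem \cite[Chapter VII]{petrov75} gives
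\[ \Pi(k)=(2\pi v_gM)^{-1/2}\exp\left(-(k-\mu_gM)^2/(2v_gM)\right)+O(1/M). \]
Replacing $M$ by $L$ changes this by $O(1/L)$, and there are only $O(x/L)$ noncomposite $n\le x$. Theorem \ref{thm:local} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:egps}] Let $f(n)=s(n)$ or $f(n)=n$. In either case $(g-1)N_f(x;k)\sim x$ for all $k$. The box defined by $|k_a-M/g|\le L^{1/2+1/(4g)}$, for $1\le a<g$, contains $O(L^{(g-1)/2+1/4})$ lattice points. By Chebyshev's inequality it has multinomial probability $1-o(1)$. Summing the errors in Theorem \ref{thm:counts} over this box, we find that the distribution of $\bS(f(n))$, for $n\le x$, is within $o(1)$ of the multinomial distribution in total variation. Now compare the two choices of $f$.
\end{proof}

\section{Diophantine properties of the values of $f$: Proof of Proposition \ref{prop:linear}}\label{sec:bohr}

The next lemma is used in the proofs of both propositions. It says that $\theta f(r)$ is seldom close to an integer, unless $\theta$ is extremely close to a rational number with small denominator.

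\begin{lem}\label{lem:bohr} Let $(w,w',k_1)$ be either $(y,z,U)$ or $(Y,Z,(\log L)^2)$. Let $64\le Q\le w^{1/3}$, $0<\eta\le1/(8Q)$, and $R>0$. Suppose that
\begin{equation}\label{eq:dioph} \|q\theta\|>\eta w'Q^{3k_1}/R\quad\text{for all positive integers }q\le(w')^2Q^{2k_1}. \end{equation}
Then
\[ \sum_{\substack{r\in\cR,\ r/P^{-}(r)^{\kappa}\ge R\\ \|\theta f(r)\|\le\eta}}\frac1r\le\frac{\exp(O((\log L)^3))}{Q}. \]
\end{lem}
\begin{proof} Given $r$ in the sum, let $m$ be its $w$-smooth part, with one exception: if that part is $1$ and $\kappa=1$, let $m=P^{-}(r)$. In all cases $r/m\ge R/w'$, and $1\le f(m)\le(w')^2$ by \eqref{eq:size}. Moreover, $r=mp_1\cdots p_k$, where the $p_i$ are distinct primes exceeding $w$ and not dividing $m$, and $k\le\min\{k_1,(\log L)^2\}$.

Choose powers of two $T_i$ with $T_i\le p_i<2T_i$. Then
\[ T_i\ge w/2\ge32Q^2,\qquad T_1\cdots T_k\ge2^{-k}R/w'. \]
We fix $m,k,T_1,\dots,T_k$ arising in this way and count the corresponding $r$. Put $\eta_k=\eta$ and $\eta_{i-1}=32Q^2\eta_i/T_i$. All the $\eta_i$ are at most $\eta$, and
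\[ \eta_0\le\eta(64Q^2)^kw'/R\le\eta w'Q^{3k_1}/R. \]
For $0\le i\le k$ and real $\vartheta$, let $T_1\cdots T_i\,\nu_i(\vartheta)$ be the number of tuples of distinct primes $p_1,\dots,p_i$, not dividing $m$, for which
\[ T_j\le p_j<2T_j\quad(j\le i)\qquad\text{and}\qquad\|\vartheta f(mp_1\cdots p_i)\|\le\eta_i. \]

Hold $p_1,\dots,p_{i-1}$ fixed. By \eqref{eq:linear}, $\vartheta f(mp_1\cdots p_i)$ is a linear function of $p_i$ with slope $\vartheta f(mp_1\cdots p_{i-1})$. Let the variable of this linear function run over all integers in $[T_i,2T_i)$, and apply Lemma \ref{lem:recur}. Summing over $p_1,\dots,p_{i-1}$, we obtain
\[ \nu_i(\vartheta)\le\frac1Q+\sum_{q\le2Q}\frac2q\,\nu_{i-1}(q\vartheta). \]
If $q\le(2Q)^k$, then $qf(m)$ is a positive integer not exceeding $(w')^2Q^{2k_1}$. So $\nu_0(q\theta)=0$, by \eqref{eq:dioph}. Iterating the last display $k$ times now gives
\[ \nu_k(\theta)\le\frac1Q\bigg(1+\sum_{q\le2Q}\frac2q\bigg)^k\le\frac{O(L)^k}{Q}. \]

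The $r$ under consideration contribute at most $\nu_k(\theta)/m$ to our sum. There are $O(L)^k$ choices for the $T_i$, while $\sum_{m\le x}1/m\ll L$ and $k\le(\log L)^2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}] Restrict $r$ to a dyadic interval $[R_0,2R_0)$ meeting $\cR$, and put $X=x/R_0$. Then $X\ge y$ and $I_r\subset[1,X]$. Let $Q_0=Y^{1/6}$. By Lemma \ref{lem:vino}, the $r$ with $\|q\theta f(r)\|>Q_0/X$ for all $q\le Q_0$ contribute $O(xL^4Y^{-1/12})$.

To handle the remaining $r$, we apply Lemma \ref{lem:bohr} to $q\theta$, for each $q\le Q_0$. We take
\[ w=Y,\qquad Q=Y^{1/3},\qquad\eta=Q_0/X,\qquad R=R_0g^{-\lambda-1}. \]
Since $Y^{(\log L)^2}=Z^{o(1)}$, condition \eqref{eq:dioph} holds provided that $\|q'\theta\|\ge Z^3g^{\lambda}/x$ for all $1\le q'\le Z^3$. Our assumption on the denominator of $\theta$ guarantees this. Bounding each inner sum by $x/r$, we see that the remaining $r$ contribute at most $xY^{-1/6+o(1)}$. It remains to sum over the $O(L)$ values of $R_0$.
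\end{proof}

\section{Proof of Proposition \ref{prop:minor} by removing blocks of digits}\label{sec:blocks}

\subsection{Setup} Fix a weight $c$ with $\delta(c)\ge L^{-1/2+\eps}$. We group the digits into $K$ blocks of length $\ell$, and we single out the block with index $i_0$, where
\[ \ell=\left\lfloor\frac{L}{10^5U}\right\rfloor,\qquad K=\left\lceil\frac{2L}{\ell}\right\rceil,\qquad i_0=\left\lfloor\frac{L}{20\ell}\right\rfloor. \]
Put $W=g^{\ell}$ and $J=2K-1$. Since $J\ll U=o(\log L)$, we have
\begin{equation}\label{eq:sizes} \ell=L^{1-o(1)},\qquad 2^J=L^{o(1)},\qquad W\le y^{1/10^5},\qquad W^{i_0}=x^{1/20+o(1)}. \end{equation}

For $N\in\Z$, let $F(N)=e(S_c(N\bmod W^K))$, where the residue is taken in $[0,W^K)$. As $W^K\ge x^2$, we have $F(f(n))=e(S_c(f(n)))$ for all $n\le x$. Also,
\[ F(N)=\prod_{0\le i<K}F_i(N),\qquad\text{where}\quad F_i(N)=e\left(S_c\left(\left\lfloor W\{N/W^{i+1}\}\right\rfloor\right)\right). \]

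Given integers $d,d'$, set $\theta_i=d/W^{i+1}$ and $\theta_i'=d'/W^{i+1}$. We call the pair $(d,d')$ \textsf{good} if both of the following hold.
\begin{enumerate}
\item[(G1)] $\|j\theta_{i_0+6}\|>W^{-51}$ for all integers $j$ with $0<|j|\le W^{45}$.
\item[(G2)] $\|j\theta_{i_0}+j'\theta\|>W^{-51}$ for all integers $j,j'$ with $0<|j|\le W^6$ and $|j'|\le W^6$. Here $\theta$ is any $\theta_i'$, or any $\theta_i$ with $|i-i_0|\ge7$, where $0\le i<K$.
\end{enumerate}

\begin{lem}\label{lem:good} Let $(d,d')$ be good, and let $T\ge W^{100}$ be an integer. For all $a,a'\in\Z$ and every interval $H$ of at most $T$ integers,
\[ \sum_{t\in H}F(dt+a)\overline{F(d't+a')}\ll T\exp(-L^{3\eps/2}). \]
\end{lem}

The summand is a product of $J+1$ block factors. We will remove all but one of them by Cauchy--Schwarz, and find cancellation in the one that survives. We treat the surviving block first.

\subsection{Cancellation within one block} Let $u$ be the least integer with $g^u>J$. Put $\nu=u+3$ and $C=\lfloor\ell/(2\nu)\rfloor$, and let
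\[ \cP=\bigg\{\sum_{0\le b<C}\epsilon_bg^{b\nu+1}:\epsilon_b\in\{0,1\}\bigg\}\subset[0,W^{1/2}). \]
For $\omega\in\{0,1\}^J$, write $|\omega|=\sum_j\omega_j$. Define
\[ \Gamma=\E\,e\bigg(\sum_{\omega\in\{0,1\}^J}(-1)^{|\omega|}S_c\Big(\big(n+\rho_1^{\omega_1}+\dots+\rho_J^{\omega_J}\big)\bmod W\Big)\bigg), \]
where $n$ runs over $0,\dots,W-1$ and the $2J$ variables $\rho_j^0,\rho_j^1$ run independently over $\cP$. The following is a variant of the Gowers norm estimates in \cite{konieczny19,FK19}.

\begin{lem}\label{lem:cube} We have $|\Gamma|\le\exp(-L^{2\eps-o(1)})$.
\end{lem}
\begin{proof} For $0\le b<C$, let the $b$th \textsf{cell} consist of the digit positions in $[b\nu,(b+1)\nu)$. Let $n_b\in[0,g^{\nu})$ be the number formed by the digits of $n$ in that cell. The corresponding number for $\sum_j\rho_j^{\omega_j}$ is $gk$, where $k\le J$ counts the summands having $\epsilon_b=1$. When $\sum_j\rho_j^{\omega_j}$ is added to $n$, each cell receives a carry of $0$ or $1$ from below.

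Call the $b$th cell \textsf{special} if $\epsilon_b=0$ in every $\rho_j^0$, if $\epsilon_b=1$ in every $\rho_j^1$, and if
\[ n_b=g\left((v+1)g^u-J\right)\quad\text{for some }v\in\{0,\dots,g-1\}. \]
The cells are special independently of one another, each with probability $4^{-J}g^{1-\nu}$. The lowest digit of a special cell is $0$, so it absorbs the incoming carry. After the addition, the cell holds a number at most $g^{u+2}+1<g^{\nu}$, so no carry leaves it.

Condition on the set of special cells and on all the data outside them. The parameters $v$ of the special cells are then independent and uniformly distributed, and no carry between cells depends on them. In a special cell, the digits above the lowest form the number $(v+1)g^u-J+|\omega|$. The value of $S_c$ at this number is
\[ S_c(v)+S_c(g^u-J+|\omega|)\quad\text{if $|\omega|<J$},\qquad S_c(v+1)\quad\text{if $|\omega|=J$}. \]
So the alternating sum over $\omega$ depends on $v$ only through the term $(-1)^J\gamma_v$, where $\gamma_v=S_c(v+1)-S_c(v)$. Each special cell therefore multiplies the modulus of the conditional expectation by $\zeta:=|g^{-1}\sum_ve(\gamma_v)|$.

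Let $\xi=\max_v\|\gamma_v-\gamma_0\|$, so that $1-\zeta\gg\xi^2$. Since $c(a)=\gamma_0+\dots+\gamma_{a-1}$, we have $\|c(a)-ac(1)\|\le g\xi$ for every digit $a$. Since $\gamma_{g-1}-\gamma_0=-c(g-1)$, it follows that $\|(g-1)c(1)\|\ll\xi$. These two estimates give $\delta(c)\ll\xi$, and so $1-\zeta\gg L^{-1+2\eps}$. Averaging over the conditioning,
\[ |\Gamma|\le\left(1-4^{-J}g^{1-\nu}(1-\zeta)\right)^{C}. \]
As $g^{\nu}\ll J$, \eqref{eq:sizes} shows that $4^{-J}g^{1-\nu}C=L^{1-o(1)}$. This gives the lemma.
\end{proof}

\subsection{Proof of Lemma \ref{lem:good}} Put $\Phi_0(t)=F_{i_0}(dt+a)$. Let $\Phi_1,\dots,\Phi_J$ be the other factors of the summand, namely $F_i(dt+a)$ for $i\ne i_0$ and $\overline{F_i(d't+a')}$ for all $i$. Each $\Phi_j(t)$ is a function of $\lfloor W\{t\vartheta_j+\beta_j\}\rfloor$, where $\vartheta_j$ is the relevant $\theta_i$ or $\theta_i'$, and $\beta_j$ does not depend on $t$.

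We claim that for each $1\le j\le J$ and $\rho\in\cP$ there is an integer $h=h_j(\rho)$ with
\begin{equation}\label{eq:shift} |h|\le4W^{96},\qquad\|h\vartheta_j\|\le2W^{-3/2},\qquad\|h\theta_{i_0}-\rho/W\|\le W^{-2}. \end{equation}
If $\vartheta_j$ is one of the numbers $\theta$ in (G2), this is Lemma \ref{lem:kronecker} with $\delta=W^{-2}$. Otherwise $\vartheta_j=\theta_i$ with $0<|i-i_0|\le6$. In that case we use (G1) and Lemma \ref{lem:kronecker}, with $\delta=W^{-15}$ and $\theta'=0$, to find $h$ with $\|h\theta_{i_0+6}-\rho/W^7\|\le W^{-15}$. Multiplying by powers of $W$, we get
\[ \|h\theta_i-\rho W^{i_0-i-1}\|\le W^{-3}\qquad\text{whenever }|i-i_0|\le6. \]
The number $\rho W^{i_0-i-1}$ is an integer for $i<i_0$, equals $\rho/W$ for $i=i_0$, and is at most $W^{-3/2}$ for $i>i_0$. This proves the claim.

A shift by $h=h_j(\rho)$ rarely changes $\Phi_j$. To see this, suppose $h\ne0$, and split an interval of $T$ integers into residue classes mod $|h|$. Along each class, $t\vartheta_j+\beta_j$ moves mod $1$ in equal steps of length at most $2W^{-3/2}$. It thus crosses a multiple of $1/W$ only $O(TW^{-1/2}/|h|+1)$ times. Hence $\Phi_j(t+h)=\Phi_j(t)$ for all but $O(TW^{-1/2})$ of the $t$ in the interval.

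Let $\Sigma$ be the sum to be estimated. Take $\rho_1,\dots,\rho_J\in\cP$, and replace $t$ by $t+\sum_ih_i(\rho_i)$ in the summand. This changes $\Sigma$ by $O(JW^{96})$. Next, for each $j\ge1$, delete $h_j(\rho_j)$ from the argument of $\Phi_j$. Averaging over the $\rho_i$, we arrive at
\[ \Sigma=\sum_{t\in H}\E\,\Phi_0\Big(t+\sum_ih_i(\rho_i)\Big)\prod_{j=1}^{J}\Phi_j\Big(t+\sum_{i\ne j}h_i(\rho_i)\Big)+O(JTW^{-1/2}). \]
The $j$th factor of the product has modulus $1$ and does not involve $\rho_j$. Applying Cauchy--Schwarz once for each $j$ (the box norm inequality), we bound the modulus of the average by $\mathcal{B}(t)^{1/2^J}$, where
\[ \mathcal{B}(t)=\E\prod_{\omega\in\{0,1\}^J}\Phi_0\Big(t+\sum_ih_i(\rho_i^{\omega_i})\Big)^{(-1)^{|\omega|}}\ge0. \]
Enlarge $H$ to an interval $H'$ of exactly $T$ integers. By H\"older's inequality,
\begin{equation}\label{eq:holder} \frac{|\Sigma|}{T}\le\bigg(\frac1T\sum_{t\in H'}\mathcal{B}(t)\bigg)^{1/2^J}+O(JW^{-1/2}). \end{equation}

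Write $n(t)=\lfloor W\{t\theta_{i_0}+\beta_0\}\rfloor$, so that $\Phi_0(t)=e(S_c(n(t)))$. Provided that $\|W(t\theta_{i_0}+\beta_0)\|>J/W$, the last condition in \eqref{eq:shift} gives
\[ n\Big(t+\sum_ih_i(\rho_i)\Big)\equiv n(t)+\sum_i\rho_i\pmod{W} \]
for all choices of the $\rho_i$. By (G2) with $j'=0$ and the Erd\H{o}s--Tur\'an inequality, the points $t\theta_{i_0}+\beta_0$, for $t\in H'$, have discrepancy
\[ \ll W^{-6}+W^{51}T^{-1}\log W\ll W^{-6}. \]
So the proviso fails for a proportion $O(J/W)$ of $t\in H'$, and $n(t)$ takes each of its $W$ values with frequency $1/W+O(W^{-6})$. Consequently,
\[ \frac1T\sum_{t\in H'}\mathcal{B}(t)=\Gamma+O(J/W). \]
Insert this into \eqref{eq:holder}. By Lemma \ref{lem:cube} and \eqref{eq:sizes}, $|\Sigma|/T\le\exp(-L^{2\eps-o(1)})$, which is more than we need. \qed

\subsection{Completion of the proof of Proposition \ref{prop:minor}} Restrict $r$ to a dyadic interval $[R_0,2R_0)$ meeting $\cR$, and put $X=x/R_0\ge y$. For each $r$, we apply Lemma \ref{lem:vaughan} to
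\[ G(t)=F(tf(r)+f^{\flat}(r)). \]
The parameters $B,T$ there are at least $y^{1/7}\ge W^{10^4}$. By Lemma \ref{lem:good}, we have $\Delta(b,b';T)\ll\exp(-L^{3\eps/2})$ whenever $(bf(r),b'f(r))$ is good. Let $\upsilon(r,B)$ be the proportion of pairs $b,b'\in[B,4B)$ for which it is not good. We will show that
\begin{equation}\label{eq:bad} \sum_{\substack{r\in\cR\\ R_0\le r<2R_0}}\upsilon(r,B)\ll R_0/W. \end{equation}
Granting this, bound the maximum in Lemma \ref{lem:vaughan} by the sum over the $O(L^2)$ pairs $B,T$, and apply H\"older's inequality to the sum on $r$. Our dyadic interval contributes
\[ \ll xy^{-1/2}+xL^{O(1)}\left(\exp(-L^{3\eps/2})+1/W\right)^{1/4}. \]
Summing over $R_0$ then proves the proposition.

It remains to establish \eqref{eq:bad}. With $d=bf(r)$ and $d'=b'f(r)$, conditions (G1) and (G2) consist of $O(W^{45})$ inequalities. Each has the form
\begin{equation}\label{eq:one} \|b\vartheta f(r)+\beta'\|>W^{-51}, \end{equation}
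where $\beta'$ does not depend on $b$, and $\vartheta$ is one of
\[ \frac{j}{W^{i_0+7}},\qquad\frac{j}{W^{i_0+1}},\qquad\frac{j}{W^{i_0+1}}+\frac{j'}{W^{i+1}}\quad(|i-i_0|\ge7). \]
Here $0<|j|\le W^{45}$ in the first case, while $0<|j|\le W^6$ and $|j'|\le W^6$ in the others. We check that every such $\vartheta$ satisfies
\begin{equation}\label{eq:minor} \|q\vartheta\|\ge W^{-i_0-7}>x^{-1/15}\qquad\text{for }1\le q\le x^{1/100}. \end{equation}
Except in the third case with $i<i_0$, we have $W^{-i_0-7}\le|\vartheta|\le W^{45-i_0}$. Then $|q\vartheta|<1/2$ by \eqref{eq:sizes}, and \eqref{eq:minor} is clear. In the excepted case,
\[ q\vartheta=\frac{q(j+j'W^{i_0-i})}{W^{i_0+1}}, \]
and it is enough to see that this is not an integer. The numerator is nonzero, as $0<|j|<W^{i_0-i}$. If $q\vartheta$ were an integer, then $W^{i_0-i}$ would divide $qj$, forcing $W^{i_0-i}\le qW^6$. The numerator would then have absolute value at most $2q^2W^{12}<W^{i_0}$, a contradiction.

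Now fix one inequality \eqref{eq:one}, and put $Q=W^{50}$. Given $r$ and $b'$, Lemma \ref{lem:recur} shows that the proportion of $b\in[B,4B)$ violating it is at most
\[ \frac1Q+\sum_{\substack{q\le2Q\\ \|q\vartheta f(r)\|\le Q^2/B}}\frac2q. \]
To sum this over $r$, we apply Lemma \ref{lem:bohr} to $\theta=q\vartheta$, with
\[ w=y,\qquad\eta=Q^2/B,\qquad R=x^{1/14}/B. \]
Every $r$ in \eqref{eq:bad} satisfies $r/P^{-}(r)^{\kappa}\ge R$, because
\[ \frac{Br}{P^{-}(r)}\ge\left(\frac{Xr}{P^{-}(r)}\right)^{1/7}\ge\left(\frac{x}{P^{-}(r)}\right)^{1/7}\ge x^{1/14}. \]
The requirements $64\le Q\le y^{1/3}$ and $\eta\le1/(8Q)$ follow from \eqref{eq:sizes} and the bound $B\ge W^{10^4}$. Moreover, $Q^U\le x^{1/2000}$, so that
\[ 2Q\cdot z^2Q^{2U}\le x^{1/100}\qquad\text{and}\qquad\eta zQ^{3U}/R\le Q^2x^{1/400-1/14}\le x^{-1/15}. \]
Thus \eqref{eq:dioph} follows from \eqref{eq:minor}. We conclude that each inequality \eqref{eq:one} contributes at most $R_0W^{-50}\exp(O((\log L)^3))$ to the left side of \eqref{eq:bad}. There are $O(W^{45})$ inequalities, and $\exp(O((\log L)^3))=W^{o(1)}$. This proves \eqref{eq:bad}, and with it Proposition \ref{prop:minor}. \qed

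\end{document}
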